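\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\Tb}{\overline{\Theta}}
\newcommand{\uu}{\underline{u}}
\newcommand{\ou}{\overline{u}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the Hamilton-Jacobi limit for a population structured by space and trait}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bouin and Mirrahimi, which describes the spreading of a population structured by space and trait by a Hamilton-Jacobi equation with obstacle. We pass to the limit in the logarithm of the total density, and recover the density itself afterwards. Both steps come from one identity, obtained by integrating the equation against a function of the trait. The proof uses no gradient estimate, no perturbed test function and no Harnack inequality. It includes the uniqueness of the limit, and it needs fewer assumptions than the original one.
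\end{abstract}

\noindent{\bf AMS Class. No:} 35B25, 35F21, 45K05, 49L25, 92D15.

\section{Introduction}

Since the works of Freidlin \cite{Fr} and of Evans and Souganidis \cite{ES}, Hamilton-Jacobi equations have been a standard tool for locating Fisher-KPP fronts at large scales; see \cite{LWY} for a recent survey. Bouin and Mirrahimi \cite{BM} extended this description to a population whose members carry a phenotypical trait and compete with everyone at the same position. The competition term is then non-local in the trait, and solutions can no longer be compared with one another.

In \cite{BM} this difficulty is overcome by a Bernstein estimate in the trait variable, followed by the perturbed test function method of Evans \cite{Ev}. Turanova \cite{Tu} follows the same scheme when the trait governs the motility. For related models, Alfaro, Berestycki and Raoul \cite{ABR} and Bouin, Henderson and Ryzhik \cite{BHR} compare the non-local term with the density through refined Harnack inequalities. When the environment is homogeneous in space, Berestycki, Jin and Silvestre \cite{BJS} obtain scalar equations by expanding the solution on eigenfunctions in the trait. The aim of this paper is to show that the theorem of \cite{BM} follows from scalar arguments alone, in a general heterogeneous environment.

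\medskip

Let $\Theta\subset\R^N$ be a smooth, bounded, connected open set with outer normal $\nu$, and let $D,\alpha,r>0$. In the long-time and long-range scaling, the density $n_\e(t,x,\theta)$ solves
\begin{equation}\label{main}
\begin{cases}
\e\p_t n_\e=\e^2D\Delta_x n_\e+\alpha\Delta_\theta n_\e+r n_\e\,(a(x,\theta)-\rho_\e) & \text{in }(0,\infty)\times\R^d\times\Theta,\\
\p_\nu n_\e=0 & \text{on }(0,\infty)\times\R^d\times\p\Theta,\\
n_\e(0,\cdot,\cdot)=\exp(u^0_\e/\e),
\end{cases}
\end{equation}
where $\rho_\e(t,x)=\int_\Theta n_\e(t,x,\theta)\,d\theta$ is the total density. As usual, $n_\e$ is the positive solution that is classical for $t>0$ and bounded on bounded time intervals. If the initial datum is only measurable, it is attained in $L^1_{\rm loc}$, which suffices for our uses of the maximum principle. We consider two Hopf-Cole transforms,
\[
u_\e:=\e\ln n_\e,\qquad U_\e:=\e\ln\rho_\e .
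\]
We assume that, for some constants $a_\infty>0$ and $C$,
\begin{gather}
a \text{ is locally Lipschitz on }\R^d\times\Tb,\qquad a\le a_\infty,\label{A1}\\
u_\e^0\le C,\qquad \rho_\e(0,\cdot)\le a_\infty,\label{A2}\\
u^0_\e(x,\theta)\to u_0(x)\ \text{ locally uniformly on }\R^d\times\Tb,\qquad u_0\in\mathcal C(\R^d).\label{A3}
\end{gather}
These conditions hold in the setting of \cite{BM}. Local uniformity in $x$ and continuity of $u_0$ are left implicit there, but they are the case $t=0$ of conclusion (i) below, so they cannot be omitted. The further assumptions of \cite{BM} are not needed: convexity of $\Theta$, $\mathcal C^2$ regularity of $a$, a global bound on $\nabla_\theta a$, and a quadratic lower bound on $a$.

The effective Hamiltonian is defined by a classical spectral problem.

\begin{lem}{\bf (Principal eigenvalue).}\label{lem:ev}
For each $x\in\R^d$, there is exactly one number $H(x)$ for which
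\begin{equation}\label{ev}
\alpha\Delta_\theta Q+ra(x,\cdot)Q=H(x)Q\ \text{ in }\Theta,\qquad \p_\nu Q=0\ \text{ on }\p\Theta,\qquad \int_\Theta Q\,d\theta=1
\end{equation}
has a solution $Q(x,\cdot)\in\mathcal C^2(\Tb)$ that is positive on $\Tb$. The function $H$ is continuous, and $r\min_{\Tb}a(x,\cdot)\le H(x)\le r\max_{\Tb}a(x,\cdot)$.
\end{lem}

The result to be proved is the following.

\begin{theo}{\bf (Asymptotic behavior, \cite[Theorem 1]{BM}).}\label{th:main}
Assume \eqref{A1}--\eqref{A3}.
\begin{itemize}
\item[(i)] The problem
\begin{equation}\label{HJ}
\max\big(\p_tu-D|\nabla_xu|^2-H,\;u\big)=0\ \text{ in }(0,\infty)\times\R^d,\qquad u(0,\cdot)=u_0,
\end{equation}
has a unique viscosity solution $u\in\mathcal C([0,\infty)\times\R^d)$, and $u_\e\to u$ locally uniformly on $[0,\infty)\times\R^d\times\Tb$.
\item[(ii)] $n_\e\to0$ uniformly on compact subsets of $\{u<0\}\times\Tb$.
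\item[(iii)] For every compact subset $K$ of $\mathrm{Int}\,(\{u=0\}\cap\{H>0\})$, there is $\overline C>1$ such that
\[
\liminf_{\e\to0}\ \min_{(t,x)\in K}\Big(\rho_\e(t,x)-\frac{H(x)}{r\overline C}\Big)\ge0 .
\]
\end{itemize}
\end{theo}

The interior is taken in $\R^{1+d}$, so that $t>0$ on $K$. No growth condition is imposed in the uniqueness statement. The constant $\overline C$ is given in \eqref{Cbar}; under the assumptions of \cite{BM} it can be chosen independently of $K$ and of the initial data.

\medskip

Let us describe the argument. If $q(t,\theta)$ is a $\mathcal C^{1,2}$ function with $\p_\nu q=0$, then by Green's formula the average $F(t,x)=\int_\Theta n_\e\,q\,d\theta$ satisfies
\begin{equation}\label{key}
\e\p_tF-\e^2D\Delta_xF=\int_\Theta n_\e\,\big[\e\p_tq+\alpha\Delta_\theta q+r(a-\rho_\e)q\big]\,d\theta .
\end{equation}
We use this identity with three weights.
\begin{itemize}
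\item The weight $q=1$ bounds $\rho_\e$.
\item The weight $q=Q(x_0,\cdot)$, with $x_0$ frozen, gives an average comparable to $\rho_\e$ which almost solves a scalar KPP equation near $x_0$. This yields the limit of $U_\e$, and also (iii).
\item A backward heat kernel in $\theta$ expresses $n_\e$ in terms of an earlier average. This yields the initial condition, and shows that $u_\e$ has the same limit as $U_\e$.
\end{itemize}
The first two weights are taken from \cite{BM}. There, the second one is introduced only after (i) has been established, in order to prove (iii). Our main observation is that it also proves (i), provided that one studies $U_\e$ first. Indeed, the supersolution property requires $\rho_\e$ to vanish where the limit is negative. For the limit of $u_\e$ this calls for an estimate in $\theta$, whereas for the limit of $U_\e$ it holds by definition. The third weight is an elementary substitute for the Harnack inequalities of \cite{ABR,BHR}. Note that \eqref{key} requires $D$ to be independent of $\theta$, so the method does not apply to the model of \cite{Tu}.

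Following Barles and Perthame \cite{BP}, we use half-relaxed limits. We take those of $U_\e$: for $(t,x)\in[0,\infty)\times\R^d$,
\[
\uu(t,x):=\liminf_{\substack{\e\to0\\(s,y)\to(t,x)}}U_\e(s,y),\qquad
\ou(t,x):=\limsup_{\substack{\e\to0\\(s,y)\to(t,x)}}U_\e(s,y).
\]
They are respectively lower and upper semicontinuous. The next statement takes the place of the regularity theorem of \cite{BM}.

\begin{prop}{\bf (The total density controls the density).}\label{prop:control}
Assume \eqref{A1}--\eqref{A3}. Then $-\infty<\uu\le\ou\le0$ and $\uu(0,\cdot)=\ou(0,\cdot)=u_0$. Moreover, along any sequence $\e\to0$ with $(t_\e,x_\e)\to(t,x)$ in $[0,\infty)\times\R^d$ and $\theta_\e\in\Tb$,
\begin{equation}\label{sandwich}
\uu(t,x)\le\liminf u_\e(t_\e,x_\e,\theta_\e)\le\limsup u_\e(t_\e,x_\e,\theta_\e)\le\ou(t,x).
\end{equation}
\end{prop}

We prove Proposition \ref{prop:control} in Section \ref{sec:short}. Section \ref{sec:conv} contains the proofs of Lemma \ref{lem:ev} and of Theorem \ref{th:main}--(i), and Section \ref{sec:front} those of (ii) and (iii). Throughout, $A:=ra_\infty$.

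\section{Short-time estimates (The proof of Proposition \ref{prop:control})}\label{sec:short}

Let $p(\sigma,\theta,\theta')$ be the heat kernel of $\p_\sigma-\alpha\Delta_\theta$ in $\Theta$ with Neumann conditions. We need only its textbook properties \cite{It}. It is smooth and positive on $(0,\infty)\times\Tb\times\Tb$, symmetric in $(\theta,\theta')$, and of integral $1$ in $\theta'$. For $\psi\in\mathcal C(\Tb)$, one has $\int_\Theta p(\sigma,\cdot,\theta')\psi(\theta')\,d\theta'\to\psi$ uniformly as $\sigma\to0$. By compactness, there is $\kappa=\kappa(\alpha,\Theta)>1$ such that
\begin{equation}\label{kappa}
\kappa^{-1}\le p(1,\theta,\theta')\le\kappa\qquad\text{on }\Tb\times\Tb .
\end{equation}

With $q=1$, identity \eqref{key} gives $\e\p_t\rho_\e-\e^2D\Delta_x\rho_\e\le r\rho_\e(a_\infty-\rho_\e)$. The maximum principle and \eqref{A2} then give, as in \cite{BM},
\begin{equation}\label{rho}
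0<\rho_\e\le a_\infty .
\end{equation}

\begin{lem}{\bf (Comparison with an earlier average).}\label{lem:short}
Fix $0\le s<t$, $x\in\R^d$ and $\theta\in\Tb$, and set $\tau=t-s$. Let $B$ be the cube with center $x$ and half-side $\tau^{1/4}$, let $k=r\max_{\overline B\times\Tb}(a_\infty-a)$, and define
\[
g(y):=\e\ln\int_\Theta p(\tau/\e,\theta,\theta')\,n_\e(s,y,\theta')\,d\theta' .
\]
Then
\begin{align}
u_\e(t,x,\theta)&\ \ge\ \inf_Bg-k\tau-\tfrac{d\pi^2}{4}D\e^2\sqrt\tau,\label{low}\\
u_\e(t,x,\theta)&\ \le\ \max\Big(\sup_Bg,\ \sup_{\R^d}g-\frac1{8D\sqrt\tau}\Big)+A\tau+\e\ln(1+2^{d/2}).\label{up}
\end{align}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:short}]
For $s\le\sigma<t$, take $q(\sigma,\theta')=p((t-\sigma)/\e,\theta,\theta')$ in \eqref{key}. The corresponding average $F(\sigma,y)$ is positive and bounded. It equals $e^{g/\e}$ at $\sigma=s$, and it tends to $n_\e(t,y,\theta)$ as $\sigma\to t$. Since $\e\p_\sigma q+\alpha\Delta_{\theta'}q=0$, we obtain from \eqref{A1} and \eqref{rho}
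\[
-kF\ \le\ \e\p_\sigma F-\e^2D\Delta_yF\ \le\ AF,
\]
where the first inequality holds for $y\in B$ and the second for all $y\in\R^d$.

Let $\phi(y)=\prod_{i=1}^d\cos\frac{\pi(y_i-x_i)}{2\tau^{1/4}}$. It vanishes on $\p B$, satisfies $0\le\phi\le\phi(x)=1$ in $B$, and solves $-\Delta\phi=\lambda\phi$ with $\lambda=d\pi^2/(4\sqrt\tau)$. The maximum principle in $B$ gives
\[
F(\sigma,y)\ge\phi(y)\exp\Big(\frac{\inf_Bg-(k+\e^2D\lambda)(\sigma-s)}{\e}\Big).
\]
Taking $y=x$ and $\sigma\to t$ proves \eqref{low}.

Let $\Gamma(\xi)=(4\pi b)^{-d/2}e^{-|\xi|^2/(4b)}$ with $b=\e D\tau$. The maximum principle in $\R^d$ gives
\[
n_\e(t,x,\theta)\le e^{A\tau/\e}\int_{\R^d}\Gamma(x-y)\,e^{g(y)/\e}\,dy .
\]
The mass of $\Gamma(x-\cdot)$ is at most $1$ in $B$. Outside $B$ we have $|x-y|^2\ge\sqrt\tau$, so the mass there is at most
\[
e^{-\sqrt\tau/(8b)}\int_{\R^d}(4\pi b)^{-d/2}e^{-|\xi|^2/(8b)}\,d\xi=2^{d/2}\exp\Big(-\frac1{8\e D\sqrt\tau}\Big).
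\]
This proves \eqref{up}.
\end{proof}

Proposition \ref{prop:control} follows by applying this lemma with $s=0$ and with $s=t-\e$.

\medskip
\noindent{\bf \# Step 1. Local bounds.}
By \eqref{rho}, $\ou\le0$. The definition of $U_\e$ gives
\begin{equation}\label{mean}
\inf_\theta u_\e\le U_\e-\e\ln|\Theta|\le\sup_\theta u_\e .
\end{equation}
When $s=0$, since $p$ has integral $1$,
\begin{equation}\label{g0}
\inf_{\theta'}u^0_\e(y,\theta')\le g(y)\le\sup_{\theta'}u_\e^0(y,\theta')\le C .
\end{equation}
By \eqref{low}, \eqref{g0} and \eqref{A3}, on each compact set $u_\e$ is bounded below uniformly for small $\e$. Hence $\uu>-\infty$ by \eqref{mean}.

\medskip
\noindent{\bf \# Step 2. The case $t=0$.}
Let $(t_\e,x_\e)\to(0,x)$. We claim that $u_\e(t_\e,x_\e,\cdot)\to u_0(x)$ uniformly on $\Tb$. For the terms with $t_\e=0$, this is \eqref{A3}. For the others, apply Lemma \ref{lem:short} at $(t_\e,x_\e)$ with $s=0$, so that $\tau=t_\e\to0$. The cubes $B$ shrink to $x$ and $k$ stays bounded. By \eqref{g0} and \eqref{A3}, both $\inf_Bg$ and $\sup_Bg$ tend to $u_0(x)$, uniformly in $\theta$, while the second entry of the maximum in \eqref{up} tends to $-\infty$. This proves the claim. By \eqref{mean}, $U_\e(t_\e,x_\e)\to u_0(x)$ as well. Thus $\uu(0,x)=\ou(0,x)=u_0(x)$, and \eqref{sandwich} holds for $t=0$.

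\medskip
\noindent{\bf \# Step 3. The case $t>0$.}
Apply Lemma \ref{lem:short} at $(t_\e,x_\e,\theta_\e)$ with $s=t_\e-\e$, so that $\tau=\e$. By \eqref{kappa} and \eqref{rho},
\[
|g-U_\e(t_\e-\e,\cdot)|\le\e\ln\kappa,\qquad \sup_{\R^d}g\le\e\ln(\kappa a_\infty).
\]
The sets $\{t_\e-\e\}\times B$ shrink to $(t,x)$. Therefore $\liminf\,\inf_Bg\ge\uu(t,x)$ and $\limsup\,\sup_Bg\le\ou(t,x)$. Again $k$ stays bounded and the second entry of the maximum tends to $-\infty$, so \eqref{low} and \eqref{up} give \eqref{sandwich}. \qed

\section{Passage to the obstacle problem (The proof of Theorem \ref{th:main}--(i))}\label{sec:conv}

We show that $\ou$ is a subsolution and $\uu$ a supersolution, and then that they coincide. For completeness, we begin with the standard proof of Lemma \ref{lem:ev}.

\begin{proof}[\bf Proof of Lemma \ref{lem:ev}]
Set
\[
H(x)=\max\Big\{\int_\Theta\big(ra(x,\theta)\psi^2-\alpha|\nabla\psi|^2\big)\,d\theta\ :\ \psi\in W^{1,2}(\Theta),\ \int_\Theta\psi^2\,d\theta=1\Big\}.
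\]
By Rellich's theorem there is a maximizer, which may be taken nonnegative. It is a Neumann eigenfunction, of class $\mathcal C^2(\Tb)$ by elliptic regularity, and positive on $\Tb$ by the strong maximum principle and Hopf's lemma. Two positive functions cannot be orthogonal, so no other eigenvalue has a positive eigenfunction. The formula gives the bounds on $H$, and also $|H(x)-H(y)|\le r\max_{\Tb}|a(x,\cdot)-a(y,\cdot)|$.
\end{proof}

We recall the meaning of the equation in \eqref{HJ}, for real-valued functions on $[0,\infty)\times\R^d$ and smooth test functions $\vp$. An upper semicontinuous $v$ is a \emph{subsolution} if $v\le0$ and $\p_t\vp-D|\nabla_x\vp|^2\le H$ at each local maximum point of $v-\vp$ with $t>0$. A lower semicontinuous $w$ is a \emph{supersolution} if $\p_t\vp-D|\nabla_x\vp|^2\ge H$ at each local minimum point of $w-\vp$ with $t>0$ and $w<0$. It is enough to check strict extrema.

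\begin{prop}{\bf (The limiting inequalities).}\label{prop:visc}
The function $\ou$ is a subsolution and $\uu$ is a supersolution.
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{prop:visc}]
Fix $z_0=(t_0,x_0)$ with $t_0>0$, write $Q_0=Q(x_0,\cdot)$, and set
\[
F_\e:=\int_\Theta n_\e\,Q_0\,d\theta,\qquad I_\e:=\e\ln F_\e .
\]
We have
\begin{equation}\label{Frho}
(\min Q_0)\,\rho_\e\le F_\e\le(\max Q_0)\,\rho_\e .
\end{equation}
Hence $I_\e-U_\e\to0$ uniformly, and the half-relaxed limits of $I_\e$ are also $\uu$ and $\ou$. By \eqref{key} and \eqref{ev},
\[
\e\p_tF_\e-\e^2D\Delta_xF_\e=\big(H(x_0)-r\rho_\e\big)F_\e+r\int_\Theta\big(a(x,\theta)-a(x_0,\theta)\big)\,n_\e Q_0\,d\theta .
\]
Dividing by $F_\e$, we get
\begin{equation}\label{eqI}
\big|\p_tI_\e-\e D\Delta_xI_\e-D|\nabla_xI_\e|^2-H(x_0)+r\rho_\e\big|\le\omega(x),
\end{equation}
where $\omega(x):=r\max_{\Tb}|a(x,\cdot)-a(x_0,\cdot)|$ tends to $0$ as $x\to x_0$.

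\medskip
\noindent{\bf a. The subsolution property.}
We already know that $\ou\le0$. Suppose that $\ou-\vp$ has a strict local maximum at $z_0$. Along a sequence $\e\to0$, there are local maximum points $z_\e=(t_\e,x_\e)\to z_0$ of $I_\e-\vp$ with $I_\e(z_\e)\to\ou(z_0)$. (This is the basic property of half-relaxed limits: maximize over a small closed ball, along a sequence that realizes $\ou(z_0)$.) At $z_\e$, inequality \eqref{eqI} and $\rho_\e\ge0$ give
\[
\p_t\vp-\e D\Delta_x\vp-D|\nabla_x\vp|^2\le H(x_0)+\omega(x_\e).
\]
Letting $\e\to0$ gives the required inequality at $z_0$.

\medskip
\noindent{\bf b. The supersolution property.}
Suppose that $\uu(z_0)<0$ and that $\uu-\vp$ has a strict local minimum at $z_0$. In the same way, there are local minimum points $z_\e\to z_0$ of $I_\e-\vp$ with $I_\e(z_\e)\to\uu(z_0)$. At these points,
\[
\p_t\vp-\e D\Delta_x\vp-D|\nabla_x\vp|^2\ge H(x_0)-\omega(x_\e)-r\rho_\e(z_\e).
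\]
Since $U_\e(z_\e)\to\uu(z_0)<0$, we have $\rho_\e(z_\e)=e^{U_\e(z_\e)/\e}\to0$. Letting $\e\to0$ concludes the proof.
\end{proof}

Comparison results for such obstacle problems are well known (see \cite{ES} and the references in \cite{LWY}). Since $u_0$ and $H$ may tend to $-\infty$ at any rate, we prove the version that we need. The proof combines an exponential change of unknown, in the manner of Kru\v zkov \cite{Kr}, with the doubling of variables of Crandall and Lions \cite{CL}.

\begin{lem}{\bf (Comparison).}\label{lem:comp}
If $v$ is a subsolution, $w$ is a supersolution and $v(0,\cdot)\le w(0,\cdot)$, then $v\le w$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:comp}]
Set $V=e^{v-At}\in(0,1]$ and $W=e^{w-At}>0$. If $\psi$ touches $V$ from above, or $W$ from below, then $\ln\psi+At$ touches $v$ or $w$ in the same way. Thus, in the viscosity sense for $t>0$,
\[
\p_tV\le D\frac{|\nabla_xV|^2}{V}+(H-A)V,\qquad
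\p_tW\ge D\frac{|\nabla_xW|^2}{W}+(H-A)W\quad\text{where }w<0 .
\]
Suppose that $V-W=2m>0$ at some point $(t_*,x_*)$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$, and choose $\mu>0$ and then $\eta>0$ so small that
\[
\mu t_*+\eta\langle x_*\rangle\le m,\qquad D\eta^2<m\mu .
\]
For $j\ge1$, the upper semicontinuous function
\[
V(t,x)-W(s,y)-\mu t-\eta\langle x\rangle-\tfrac j2\big(|t-s|^2+|x-y|^2\big)
\]
has a maximum, at least equal to $m$, at some point $(t_j,x_j,s_j,y_j)$. The values $V_j=V(t_j,x_j)$ and $W_j=W(s_j,y_j)$ satisfy $V_j-W_j\ge m$, and the penalty terms at this point add up to at most $1$. Along a subsequence, $(t_j,x_j)$ and $(s_j,y_j)$ therefore have a common limit. By semicontinuity $V-W\ge m$ at this limit, so it does not lie on $\{t=0\}$. For large $j$ we thus have $t_j,s_j>0$. We also have $W_j\le e^{-At_j}-m<e^{-As_j}$, that is, $w(s_j,y_j)<0$.

Both viscosity inequalities apply. With $\xi=j(x_j-y_j)$ and $\zeta=\eta x_j/\langle x_j\rangle$, their difference reads
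\[
\mu\le D\Big(\frac{|\xi+\zeta|^2}{V_j}-\frac{|\xi|^2}{W_j}\Big)+\big(H(x_j)-A\big)(V_j-W_j)+\big(H(x_j)-H(y_j)\big)W_j .
\]
By the Cauchy-Schwarz inequality,
\[
\frac{|\xi+\zeta|^2}{V_j}\le\frac{|\xi|^2}{W_j}+\frac{|\zeta|^2}{V_j-W_j}\le\frac{|\xi|^2}{W_j}+\frac{\eta^2}{m}.
\]
Since $H\le A$ and $W_j\le1$, we obtain $\mu\le D\eta^2/m+|H(x_j)-H(y_j)|$. As $j\to\infty$, this contradicts the choice of $\eta$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:main}, (i)]
By Propositions \ref{prop:control} and \ref{prop:visc}, Lemma \ref{lem:comp} applies and gives $\ou\le\uu$. Hence $u:=\ou=\uu$ is a continuous viscosity solution of \eqref{HJ}, and $U_\e\to u$ locally uniformly. Lemma \ref{lem:comp} also shows that this solution is unique. Finally, \eqref{sandwich} now says that $u_\e(t_\e,x_\e,\theta_\e)\to u(t,x)$ whenever $(t_\e,x_\e)\to(t,x)$ and $\theta_\e\in\Tb$. This is the announced locally uniform convergence.
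\end{proof}

\section{The two sides of the front (The proof of Theorem \ref{th:main}--(ii) and (iii))}\label{sec:front}

Part (ii) is a direct consequence of (i). For (iii) we return to \eqref{eqI} and use the touching argument of Evans and Souganidis \cite{ES}, as is done in \cite{BM}.

\begin{proof}[\bf Proof of Theorem \ref{th:main}, (ii)]
On a compact subset of $\{u<0\}\times\Tb$, part (i) gives $u_\e\le-\delta$ for some $\delta>0$ and all small $\e$. Hence $n_\e\le e^{-\delta/\e}$ there.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:main}, (iii)]
Set
\begin{equation}\label{Cbar}
\overline C:=\kappa^2e^{2\beta},\qquad \beta:=r\max\big\{a(x,\theta)-a(x,\theta')\ :\ (t,x)\in K,\ \theta,\theta'\in\Tb\big\}.
\end{equation}
Under the assumptions of \cite{BM}, $\beta\le r\|\nabla_\theta a\|_\infty\operatorname{diam}\Theta$ for every $K$. Since $K$ is compact and $H$ is continuous, it is enough to prove that
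\[
\liminf\rho_\e(z_\e)\ge\frac{H(x_0)}{r\overline C}
\]
along any sequence $\e\to0$ with $z_\e\to z_0=(t_0,x_0)\in K$. Let $Q_0$, $F_\e$ and $I_\e$ be as in the proof of Proposition \ref{prop:visc}.

We first check that $\max Q_0\le\overline C\min Q_0$. Fix $\theta\in\Tb$ and let $h(\sigma)=\int_\Theta p(1-\sigma,\theta,\theta')Q_0(\theta')\,d\theta'$. By \eqref{ev} and the bounds on $H$,
\[
|h'(\sigma)|=\Big|\int_\Theta p(1-\sigma,\theta,\theta')\big(ra(x_0,\theta')-H(x_0)\big)Q_0(\theta')\,d\theta'\Big|\le\beta h(\sigma).
\]
Now $\kappa^{-1}\le h(0)\le\kappa$ by \eqref{kappa}, and $h(\sigma)\to Q_0(\theta)$ as $\sigma\to1$. Hence $\kappa^{-1}e^{-\beta}\le Q_0\le\kappa e^\beta$, as required.

Next, let $\mathcal B\subset\{u=0\}\cap\{t>0\}$ be a closed ball centered at $z_0$. Then $I_\e\to0$ uniformly on $\mathcal B$. Let $z'_\e$ minimize $I_\e(z)+|z-z_\e|^2$ over $\mathcal B$. For small $\e$ we have $z_\e\in\mathcal B$, so that
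\[
I_\e(z'_\e)+|z_\e'-z_\e|^2\le I_\e(z_\e).
\]
This shows that $F_\e(z'_\e)\le F_\e(z_\e)$ and that $z'_\e\to z_0$. In particular $z_\e'$ is an interior minimum point for small $\e$. At this point, $\p_tI_\e$ and $\nabla_xI_\e$ tend to $0$, and $\Delta_xI_\e\ge-2d$. Thus \eqref{eqI} gives $r\rho_\e(z'_\e)\ge H(x_0)-o(1)$. By \eqref{Frho},
\[
\rho_\e(z_\e)\ge\frac{F_\e(z_\e)}{\max Q_0}\ge\frac{F_\e(z'_\e)}{\max Q_0}\ge\frac{\rho_\e(z'_\e)}{\overline C}\ge\frac{H(x_0)}{r\overline C}-o(1). \qedhere
\]
\end{proof}

\end{document}
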